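# The gradient method for static linear feedback: sharp dependence on the initial gain and linear convergence under output feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fatkhullin and Polyak proved that gradient descent for the continuous-time linear quadratic regulator converges linearly under state feedback, and that the gradient tends to zero at a sublinear rate under output feedback. We improve both statements. Let $f_0$ be the initial cost. For state feedback we prove an iteration bound $O(f_0^2+\log(1/\varepsilon))$, where previous estimates give $f_0^5$ or $f_0^4$. The exponent 2 is optimal for step sizes limited by the local curvature. For the natural gradient method with a constant step, and for Kleinman's iteration, we prove a global bound that is logarithmic in $f_0$. For output feedback we prove that, for every plant and every state weight outside an algebraic hypersurface, gradient descent converges linearly from every stabilizing gain. With a small constant step, the limit is a strict local minimizer for almost every start. The restriction on the weight cannot be removed.

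## 1. Setting and previous results

Consider $\dot x=Ax+Bu$, $y=Cx$, $u=-Ky$, with $x\in\mathbb R^n$. As in [1], assume that $B\ne0$, that $C$ has full row rank, that $Q,R,\Sigma\succ0$, and that
$$\mathcal S=\{K:\ A_K:=A-BKC\text{ is Hurwitz}\}$$
is nonempty. For $K\in\mathcal S$ define $X,Y\succ0$ by
$$A_K^TX+XA_K+Q+C^TK^TRKC=0,\qquad A_KY+YA_K^T+\Sigma=0,$$
and put $M=RKC-B^TX$. The cost and its gradient are
$$f(K)=\operatorname{tr}(X\Sigma)=\operatorname{tr}\big(Y(Q+C^TK^TRKC)\big),\qquad \nabla f(K)=2MYC^T .$$

The function $f$ is rational and its sublevel sets are compact subsets of $\mathcal S$ [1]. For state feedback ($C=I$) there is a unique minimizer $K_*$. It satisfies $RK_*=B^TX_*$, and $X\succeq X_*$ for all $K\in\mathcal S$. A subscript $*$ denotes evaluation at $K_*$.

We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm. The gradient method is
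$$K_{j+1}=K_j-\gamma_j\nabla f(K_j),\qquad \gamma_j>0,\quad K_0\in\mathcal S, \tag{GD}$$
and $f_j=f(K_j)$. In asymptotic bounds the plant and weights are fixed.

**State feedback.** The main theorem of Fatkhullin and Polyak [1, Theorem 4.2] gives linear convergence for steps $0<\varepsilon_1\le\gamma_j\le 2/L-\varepsilon_2$, where $L$ bounds the Hessian on $\{f\le f_0\}$. Their $L$ has order $f_0^3$ and their gradient-domination constant has order $f_0^{-2}$. This gives $O(f_0^5\log(f_0/\varepsilon))$ iterations to reach $f-f_*\le\varepsilon$. Linear rates that depend on the initial sublevel set are also proved in [2, 3].

Cui, Jiang and Sontag [4] proved a global, saturated gradient-domination inequality. In [5] it is applied to (GD) with $L$ updated on the current sublevel set. Together with the cubic bound on $L$, this yields $O(f_0^4+\log(1/\varepsilon))$, the best bound for (GD) that I can extract from the literature.

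No rule based on a sublevel-set smoothness constant can do better. For $A=0$ and $B=Q=R=\Sigma=1$ we have $f(k)=(k+1/k)/2$. Here $L\ge h^3$ on $\{f\le h\}$, while $|f'|\le1/2$ for $k\ge1$. Halving the cost from a large $k_0$ therefore takes $\Omega(f_0^4)$ such steps.

Natural gradient descent converges linearly [3], and Kleinman's iteration converges globally and eventually quadratically [7]. The usual global one-step estimate loses a factor $\lambda_{\min}(Y)$, which can be of order $1/f_0$, and leads to bounds polynomial in $f_0$. I know of no previous bound logarithmic in $f_0$ for either iteration in continuous time. Feng and Ni [6] accelerate the local phase of (GD) by momentum.

**Output feedback.** The theorem of [1] gives $\|\nabla f\|_F\le\varepsilon$ within $O(\varepsilon^{-2})$ iterations. The accelerated method of [6] needs $O(\varepsilon^{-7/4}\log(1/\varepsilon))$ and has a second-order guarantee. General Łojasiewicz theory [9] shows that the path of (GD) has finite length, which gives $O(\varepsilon^{-1})$ with a non-explicit constant. Linear convergence was known locally, near a suitable local minimizer ([8], in discrete time). Whether the method finds local minima or saddle points is asked in [1, Section 7].

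## 2. New results

Put $q=\lambda_{\min}(Q)$, $\rho=\lambda_{\min}(R)$, $\sigma=\lambda_{\min}(\Sigma)$ and $\beta=\|B\|/\sigma$. For $C=I$ define
$$\ell(K)=\frac{f(K)}q\Big(2\|R\|+8\beta\|\nabla f(K)\|_F\Big),$$
$$b_0=\frac{\|A_*\|\,\|Y_*\|^{1/2}}{\sigma\sqrt\rho},\qquad b_1=\frac{2\beta}{\rho}\big(\|Y_*\|\,\|Y_*^{-1}\|\big)^{1/2}.$$
The constants $b_0,b_1$ do not depend on $K_0$, and the method does not need to know them.

**Theorem 1 (state feedback, plain gradient).** *Let $C=I$.*

*(a) For all $K\in\mathcal S$ we have $\|\nabla^2f(K)\|\le\ell(K)$. If $0<\gamma\le1/(2\ell(K))$, then $K-\gamma\nabla f(K)\in\mathcal S$ and*
$$f(K-\gamma\nabla f(K))\le f(K)-\tfrac\gamma2\|\nabla f(K)\|_F^2. \tag{1}$$

*(b) Run (GD) with one of the following rules: the step $\gamma_j=1/(2\ell(K_j))$; exact line search; or halving a trial step of size at least $q/(4\|R\|f_j)$ until the new gain is stabilizing and (1) holds. Then, for $0<\varepsilon<f_0$, we have $f_N-f_*\le\varepsilon$ whenever*
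$$N\ge\frac{96\|R\|}{q}\Big(b_1^2f_0^2+b_0^2f_0+b_0^2f_*\log\frac{f_0}\varepsilon\Big).$$

*(c) For every $\delta>0$ there are a controllable plant with identity $Q,R,\Sigma$, a constant $c>0$, and gains $K_0\in\mathcal S$ of arbitrarily large cost with the following property. If (GD) stays in $\mathcal S$ and, for some $\alpha,\Lambda>0$ and all $j$,*
$$\gamma_j\|\nabla^2f(K_j)\|\le\Lambda,\qquad f_{j+1}\le f_j-\alpha\gamma_j\|\nabla f(K_j)\|_F^2, \tag{2}$$
*then $f_N\le f_0/2$ requires $N\ge c(\alpha/\Lambda)f_0^{2-\delta}$.*

The class (2) contains the steps $\gamma_j\le2(1-\alpha)/L$ of [1], the steps of [5], and the explicit step in (b). So 2 is the optimal exponent in this class. Part (c) makes no claim about rules that take longer steps.

The next theorem concerns the preconditioned iteration
$$K_{j+1}=K_j-\tfrac12\Gamma\,\nabla f(K_j)Y_j^{-1}=K_j-\Gamma(RK_j-B^TX_j), \tag{NG}$$
where $\Gamma$ is a constant symmetric matrix. A scalar $\Gamma$ gives natural gradient descent, and $\Gamma=R^{-1}$ gives Kleinman's iteration. Each step solves one Lyapunov equation.

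**Theorem 2 (state feedback, natural gradient).** *Let $C=I$ and $\zeta:=\|I-R^{1/2}\Gamma R^{1/2}\|<1$. For any $K_0\in\mathcal S$ put*
$$\mathcal V=\log\frac{\det X_0}{\det X_*}\ \le\ n\log\frac{f_0}{\sigma\lambda_{\min}(X_*)}.$$
*Then all iterates of (NG) are stabilizing, $X_{j+1}\preceq X_j$, and for every $j\ge1$*
$$X_j-X_*\preceq\Big(\zeta+2\sqrt{n\mathcal V/j}\Big)^{2j}(X_0-X_*). \tag{3}$$
*In particular, for $0<\varepsilon<f_0$, we have $f_j-f_*\le\varepsilon$ whenever*
$$j\ge\max\Big\{\frac{16n\mathcal V}{(1-\zeta)^2},\ \frac{\log(f_0/\varepsilon)}{1-\zeta}\Big\}.$$

For the scalar step $\Gamma=I/\|R\|$ we have $1-\zeta=\rho/\|R\|$. For Kleinman's iteration the factor in (3) is $(4n\mathcal V/j)^j$. The data $A,B,Q,\Sigma,K_0$ enter the iteration bound only through logarithms. The order $\log f_0$ is necessary: in the scalar example above, $k_{j+1}\ge(1-\Gamma/2)k_j$.

For general $C$, call a run of (GD) *admissible* if it stays in $\mathcal S$ and, for some positive constants $\gamma_-,\gamma_+,\alpha$,
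$$\gamma_-\le\gamma_j\le\gamma_+,\qquad f_{j+1}\le f_j-\alpha\gamma_j\|\nabla f(K_j)\|_F^2 .$$
Every run with the steps $\varepsilon_1\le\gamma_j\le2/L-\varepsilon_2$ of [1, Theorem 4.2] is admissible.

**Theorem 3 (output feedback).** *Fix any $A,B,C,R,\Sigma$ as above. There is a nonzero polynomial $\mathcal P$ on the symmetric matrices such that (a)–(c) hold for every $Q\succ0$ with $\mathcal P(Q)\neq0$.*

*(a) Every stationary point of $f$ has a nonsingular Hessian.*

*(b) Every admissible run converges linearly to a stationary point $\bar K$: $\|K_j-\bar K\|_F=O(\lambda^j)$ for some $\lambda<1$. For $0<\varepsilon<1$, at most $c(1+\log(1/\varepsilon))$ indices satisfy $\|\nabla f(K_j)\|_F>\varepsilon$. The constant $c$ depends only on the problem data, on $\gamma_-$ and $\alpha$, and on an upper bound for $f_0$.*

*(c) Let $L$ bound $\|\nabla^2f\|$ on $\{f\le h\}$, and use a constant step $0<\gamma<1/L$. Then $\bar K$ is a strict local minimizer for almost every $K_0$ with $f_0<h$.*

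*(d) The restriction on $Q$ is necessary. For every even $d\ge2$ there is a single-input, single-output problem with an admissible run that converges to the global minimizer $\bar K$ and satisfies $|K_j-\bar K|\asymp j^{-1/d}$ and $|f'(K_j)|\asymp j^{-1-1/d}$.*

By (d), the exponent in the general bound $O(\varepsilon^{-1})$ cannot be lowered. The constants in Theorem 3 are not explicit, and global optimality is not claimed in (b) or (c).

### An identity used throughout

Let $C=I$, $K\in\mathcal S$ and $K'=K+\Delta$. Expanding the Lyapunov equation for $X$ gives the standard identity
$$A_{K'}^TX+XA_{K'}+Q+K'^TRK'=\Delta^TM+M^T\Delta+\Delta^TR\Delta. \tag{4}$$
If $K'\in\mathcal S$, with corresponding matrices $X',Y'$, it follows that
$$X'-X=\int_0^\infty e^{A_{K'}^Tt}\big(\Delta^TM+M^T\Delta+\Delta^TR\Delta\big)e^{A_{K'}t}\,dt, \tag{5}$$
$$f(K')-f(K)=2\operatorname{tr}(MY'\Delta^T)+\operatorname{tr}(R\Delta Y'\Delta^T). \tag{6}$$

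## 3. Proof of Theorem 1(a) and (b)

The main step is to show that the gradient controls the curvature. The resulting bound resembles the relaxed smoothness assumption of [13]. Here it follows from a classical all-pass identity. Write $G=\nabla f(K)=2MY$.

**Lemma 4.** *If $\theta:=2\beta\|\Delta Y\|<1$, then $K+\Delta\in\mathcal S$ and*
$$\big|f(K+\Delta)-f(K)-\operatorname{tr}(G\Delta^T)\big|\le\frac{\|R\|+4\beta\|G\|}{(1-\theta)^2}\operatorname{tr}(\Delta Y\Delta^T).$$

*Proof.* Put $K'=K+\Delta$. It is stabilizing because
$$A_{K'}Y+YA_{K'}^T=-\Sigma-B\Delta Y-(B\Delta Y)^T\preceq-\sigma(1-\theta)I.$$

For matrix functions of $\omega\in\mathbb R$ use the inner product $\langle F_1,F_2\rangle=\frac1{2\pi}\operatorname{Re}\int\operatorname{tr}(F_1F_2^*)\,d\omega$, its norm $\|\cdot\|_2$, and $\|F\|_\infty=\sup_\omega\|F(\omega)\|$. Let $\Phi=(i\omega I-A_K)^{-1}$ and $\Psi=\Phi\Sigma^{1/2}$, and define $\Psi'$ in the same way from $K'$. By Plancherel's theorem, $Y=\frac1{2\pi}\int\Psi\Psi^*d\omega$, and likewise for $Y'$.

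The Lyapunov equation for $Y$ gives $\Phi\Sigma\Phi^*=\Phi Y+Y\Phi^*$. Hence $U=\Sigma^{1/2}Y^{-1}\Psi$ satisfies $UU^*=U+U^*$. So $I-U$ is unitary and $\|U\|_\infty\le2$. For every constant matrix $E$ we have $E\Psi=EY\Sigma^{-1/2}U$, and therefore
$$\|E\Psi\|_\infty\le2\|EY\|/\sqrt\sigma. \tag{7}$$

Put $\tilde B=\Sigma^{-1/2}B$, $T=M\Psi$, $V=\Delta\Psi$ and $W=\Delta\Psi'$. By (7),
$$\|T\|_\infty\|\tilde B\|\le\beta\|G\|,\qquad \|V\|_\infty\|\tilde B\|\le\theta .$$
The resolvent identity reads $\Psi'=\Psi-\Psi\tilde BW$. Thus
$$W=V-V\tilde BW,\qquad M\Psi'=T-T\tilde BW,$$
and in particular $\|W\|_2\le\|V\|_2/(1-\theta)$. By (6),
$$\begin{aligned}f(K')-f(K)&=2\langle M\Psi',W\rangle+\langle RW,W\rangle\\&=2\langle T,V\rangle-2\langle T,V\tilde BW\rangle-2\langle T\tilde BW,W\rangle+\langle RW,W\rangle .\end{aligned}$$
The first term equals $\operatorname{tr}(G\Delta^T)$. The other three are bounded in absolute value by
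$$2\beta\|G\|\,\|V\|_2\|W\|_2,\qquad 2\beta\|G\|\,\|W\|_2^2,\qquad \|R\|\,\|W\|_2^2 .$$
Since $\|V\|_2^2=\operatorname{tr}(\Delta Y\Delta^T)$, the lemma follows. ∎

**Proof of (a).** Since $q\|Y\|\le f(K)$, the remainder in Lemma 4 is at most
$$\frac{\ell(K)\|\Delta\|_F^2}{2(1-\theta)^2}.$$
Letting $\Delta\to0$ gives the Hessian bound. Now take $\Delta=-\gamma G$ with $\gamma\le1/(2\ell(K))$. Then $\theta\le1/8$, so the new gain is stabilizing and the remainder is at most $\frac{16}{49}\gamma\|G\|_F^2$. This proves (1). ∎

The next lemma is a version of the saturated gradient-domination inequality of [4]. We prove it in the form we need.

**Lemma 5.** *If $e=f(K)-f_*>0$, then $1/\|G\|_F\le b_0/\sqrt e+b_1$.*

*Proof.* Let $D=K-K_*$ and $t=\|DY_*^{1/2}\|_F$. Identity (6) with $K'=K_*$ gives
$$e+\rho t^2\le2\operatorname{tr}(MY_*D^T)\le t\,\|G\|_F\|Y^{-1}\|\,\|Y_*\|^{1/2}.$$
Testing the Lyapunov equation for $Y$ on an eigenvector of its smallest eigenvalue gives
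$$\|Y^{-1}\|\le\frac{2\|A_K\|}\sigma\le\frac2\sigma\Big(\|A_*\|+\|B\|\,\|Y_*^{-1}\|^{1/2}t\Big).$$
Combine these two bounds, using $t/(e+\rho t^2)\le1/(2\sqrt{\rho e})$ and $t^2/(e+\rho t^2)\le1/\rho$. ∎

**Proof of (b).** Write $e_j=f_j-f_*$ and $G_j=\nabla f(K_j)$. The trial step is at least $1/(2\ell(K_j))$, so by (a) halving accepts a step of size at least $1/(4\ell(K_j))$. Exact line search decreases the cost at least as much as the explicit step. Hence all three rules satisfy
$$e_j-e_{j+1}\ge\frac{\|G_j\|_F^2}{8\ell(K_j)}.$$

Suppose $e_N>\varepsilon$. For $j<N$ put $h_j=b_0/\sqrt{e_j}+b_1$. Lemma 5 and the inequality $2\beta\le\|R\|b_1\le\|R\|h_j$ give
$$\frac{8\ell(K_j)}{\|G_j\|_F^2}\le\frac{f_j}q\big(16\|R\|h_j^2+64\beta h_j\big)\le\frac{48\|R\|}qf_jh_j^2\le\frac{96\|R\|}q\Big(\frac{b_0^2f_*}{e_j}+b_0^2+b_1^2f_0\Big).$$
The right side times $e_j-e_{j+1}$ is therefore at least 1. Sum over $j<N$, using $(e_j-e_{j+1})/e_j\le\log(e_j/e_{j+1})$ and $e_0<f_0$. This gives
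$$N<\frac{96\|R\|}{q}\Big(b_0^2f_*\log\frac{f_0}\varepsilon+b_0^2f_0+b_1^2f_0^2\Big),$$
which proves (b). ∎

## 4. Proof of Theorem 1(c)

Fix $d\ge2$ with $14/(2d+5)\le\delta$. In this section $c>0$ and the constants in $O(\cdot)$ depend only on $d$. Take identity $Q,R,\Sigma$ and the controllable plant
$$\dot x_i=x_{i+1}\ \ (1\le i\le d),\qquad \dot x_{d+1}=u_1,\qquad \dot x_{d+2}=u_2 .$$

**Step 1: reduction to the chain of integrators.** Consider stabilizing gains $K=\operatorname{diag}(F,1)$, where $F=k(a_1,\dots,a_d,1)$ is a row vector. Let $a=(a_1,\dots,a_d)$, with Euclidean norm $|a|$. Let $A_F$, $Y_F$, $M_F$ and $g(F)$ denote the matrices and the cost for the first $d+1$ states. The characteristic polynomial of $A_F$ is
$$p(s)=s^{d+1}+ks^d+k\sum_{i=1}^da_is^{i-1}.$$
Its coefficients are positive by stability.

The gain 1 is optimal for the last state, so $f(K)=g(F)+1$, $Y=\operatorname{diag}(Y_F,1/2)$ and $M=\operatorname{diag}(M_F,0)$. Thus (GD) preserves this form of $K$.

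If $E$ has first row zero and second row $(v^T,0)$, then $E^TM=0$, and (6) gives $\nabla^2f(K)[E,E]=2v^TY_Fv$. Hence
$$\|\nabla^2f(K)\|\ge2\|Y_F\|. \tag{8}$$

**Step 2: bounds on the cost.** Put $J=FY_FF^T$, so that $g=J+\operatorname{tr}Y_F$. Multiplying the Lyapunov equation by $Y_F^{-1}$ and taking traces gives $\operatorname{tr}Y_F^{-1}=2k$. So $Y_F\succeq I/(2k)$ and
$$g(F)\ge\tfrac k2(1+|a|^2). \tag{9}$$

Next, $FA_F=k(0,a_1,\dots,a_d)-kF$. Multiply the Lyapunov equation by $F$ on the left and $F^T$ on the right, and apply the Cauchy–Schwarz inequality:
$$J\le\tfrac k2(1+|a|^2)+|a|\sqrt{\|Y_F\|J}\le\tfrac k2(1+|a|^2)+\tfrac12\|Y_F\|+\tfrac12|a|^2J.$$
For $|a|\le1$ this implies
$$g(F)\le\tfrac k2+\tfrac32k|a|^2+2\operatorname{tr}Y_F. \tag{10}$$

**Step 3: small $a$ forces large curvature.** We claim that
$$|a|\le t^2,\quad 0<t\le1\quad\Longrightarrow\quad\|Y_F\|\ge\frac{t^{1-2d}}{\pi(d+1)^2}. \tag{11}$$

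The Hurwitz matrix of a stable polynomial with positive coefficients is totally nonnegative [11]. Its $2\times2$ minors show that any four consecutive coefficients satisfy $p_ip_{i+3}\le p_{i+1}p_{i+2}$. With $a_{d+1}=1$, the ratios $a_i/a_{i+2}$ are therefore nondecreasing in $i$, so they are at most $a_{d-1}\le t^2$. Since $a_d\le t$, we get $a_i\le t^{d+1-i}$ for all $i$.

Start the chain at the $d$-th coordinate vector. The Laplace transform of $x_1$ is then
$$\frac{s+k}{p(s)}=\Big(s^d+\frac k{s+k}\sum_{i=1}^da_is^{i-1}\Big)^{-1}.$$
For imaginary $s$ with $|s|\le t$, its modulus is at least $1/((d+1)t^d)$. Since $(Y_F)_{11}\ge\int_0^\infty x_1^2$, Plancherel's theorem proves (11).

**Step 4: the initial gain.** Fix distinct real numbers $\omega_1,\dots,\omega_d$ forming a set symmetric about 0. For small $\tau>0$ put
$$\kappa=\tau^{-2d-5},\qquad\chi(s)=\prod_{l=1}^d(s+\tau^2-i\tau\omega_l),$$
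and choose $F_0$ so that $p(s)=(s+\kappa)\chi(s)$. This is a real Hurwitz polynomial. The coefficient of $s^{d-1}$ in $\chi$ is $d\tau^2$, and all lower coefficients are $O(\tau^2)$. Hence $k_0=\kappa+d\tau^2$ and $|a|=O(\tau^2)$.

The gain occupies a single row of $A_{F_0}$. So $\operatorname{adj}(sI-A_{F_0})$ equals $s^dI$ plus a polynomial of degree at most $d-1$ with coefficients $O(\kappa)$. Dividing by $p$ gives
$$\|(i\omega I-A_{F_0})^{-1}\|_F=O\Big(\frac{(1+|\omega|)^{d-1}}{|\chi(i\omega)|}\Big).$$
Every factor of $\chi(i\omega)$ has modulus at least $\tau^2$, and all but at most one have modulus at least $c\tau$. So $|\chi(i\omega)|\ge c\tau^{d+1}$. Also $|\chi(i\omega)|\ge(|\omega|/2)^d$ when $|\omega|\ge2\tau\max_l|\omega_l|$. Integrating the squared resolvent bound over these two ranges gives
$$\operatorname{tr}Y_{F_0}=O(\tau^{-2d-1})=O(\kappa\tau^4).$$
By (9) and (10),
$$g(F_0)=\tfrac12k_0+O(\kappa\tau^4),\qquad f_0=\big(\tfrac12+o(1)\big)\kappa\quad(\tau\to0). \tag{12}$$

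**Step 5: counting steps.** Suppose $f_N\le f_0/2$. By (9), $k_N\le f_0<k_0-\kappa\tau^4$ for small $\tau$. Let $N'\le N$ be the first index with $k_{N'}<k_0-\kappa\tau^4$.

For $j<N'$, monotonicity of the cost together with (9) and (12) shows that the vector $a$ at step $j$ satisfies $k_j|a|^2=O(\kappa\tau^4)$. Since $k_j\ge\kappa/2$, we get $|a|=O(\tau^2)$. By (8) and (11),
$$\|\nabla^2f(K_j)\|\ge c\tau^{1-2d}=c\kappa\tau^6 .$$
Now (2) and the Cauchy–Schwarz inequality give
$$\kappa^2\tau^8\le\Big(\sum_{j<N'}\gamma_j\|G_j\|_F\Big)^2\le\Big(\sum_{j<N'}\gamma_j\Big)\frac{f_0}\alpha\le\frac{N\Lambda f_0}{c\,\alpha\kappa\tau^6}.$$
Therefore $N\ge c(\alpha/\Lambda)\kappa^2\tau^{14}=c(\alpha/\Lambda)\kappa^{2-14/(2d+5)}$. By (12), this proves (c). ∎

## 5. Proof of Theorem 2

We show that a step which barely decreases $\log\det X$ must contract $X-X_*$ in every direction. Combining a log-determinant potential with the arithmetic–geometric mean inequality is a device from the analysis of quasi-Newton methods [14].

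We use the following bound of Glover [10]. Let $\mathsf A\in\mathbb R^{n\times n}$ be Hurwitz, and let $W_c,W_o$ be the controllability and observability Gramians of $(\mathsf A,\mathsf B,\mathsf C)$. The $H_\infty$ norm is at most twice the sum of the Hankel singular values $\sqrt{\lambda_l(W_oW_c)}$. By the Cauchy–Schwarz inequality,
$$\sup_\omega\|\mathsf C(i\omega I-\mathsf A)^{-1}\mathsf B\|\le2\sqrt{n\operatorname{tr}(W_oW_c)}. \tag{13}$$

Replace $(B,K,\Gamma)$ by $(BR^{-1/2},R^{1/2}K,R^{1/2}\Gamma R^{1/2})$. This leaves every $X_j$ unchanged, so we may assume $R=I$. Put $H=I-\Gamma$ and $\eta=1-\zeta^2$, so that $\|H\|=\zeta$. Consider one step from $K\in\mathcal S$:
$$K_+=K-\Gamma M=B^TX+HM,\qquad A_+=A-BK_+.$$

**Step 1: stability and monotonicity.** For $\Delta=-\Gamma M$, the right side of (4) equals $-M^T(I-H^2)M\preceq-\eta M^TM$. Hence
$$A_+^TX+XA_++Q+K_+^TK_++\eta M^TM\preceq0, \tag{14}$$
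and $A_+$ is Hurwitz. Let $W_c,W_o$ be the Gramians of $(A_+,B,M)$. By (5),
$$X-X_+\succeq\eta W_o\succeq0. \tag{15}$$

**Step 2: the determinant controls an $H_\infty$ norm.** Put
$$\delta=\log\det X-\log\det X_+,\qquad\nu=\sup_\omega\|M(i\omega I-A_+)^{-1}B\|.$$
For every vector $x$, the Cauchy–Schwarz inequality and $1+\zeta^2/\eta=1/\eta$ give
$$|B^TXx|^2\le(|K_+x|+\zeta|Mx|)^2\le\eta^{-1}\big(|K_+x|^2+\eta|Mx|^2\big).$$
Insert this in (14) and multiply by $X^{-1}$ on both sides:
$$A_+X^{-1}+X^{-1}A_+^T+\eta BB^T\preceq0.$$
Thus $W_c\preceq\eta^{-1}X^{-1}$. Together with (15) and $1-t\le-\log t$, this gives
$$\eta^2\operatorname{tr}(W_oW_c)\le\operatorname{tr}(I-X^{-1}X_+)\le\delta.$$
By (13),
$$\eta\nu\le2\sqrt{n\delta}. \tag{16}$$

**Step 3: the $H_\infty$ norm controls the contraction.** Let $Z=X-X_*$. We claim that
$$X_+-X_*\preceq(\zeta+\eta\nu)^2Z. \tag{17}$$
If $\zeta+\eta\nu\ge1$, this follows from (15). Otherwise $\nu<1/(1+\zeta)$, so $\xi:=1-\zeta\nu>\nu$.

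Fix $x_0$, and put $x(t)=e^{A_*t}x_0$, $y=Mx$ and $w=B^TZx$. Norms of these signals are taken in $L^2(0,\infty)$. For $\Delta=K_*-K=-M-B^TZ$, the right side of (4) is $ZBB^TZ-M^TM$. Hence (5) gives
$$0\le x_0^TZx_0=\|y\|^2-\|w\|^2. \tag{18}$$

Since $K_+-K_*=B^TZ+HM$, the same trajectory solves $\dot x=A_+x+B(w+Hy)$. Let $y_0(t)=Me^{A_+t}x_0$. Variation of constants and Plancherel's theorem give $\|y-y_0\|\le\nu(\|w\|+\zeta\|y\|)$. Therefore
$$\|y_0\|\ge\xi\|y\|-\nu\|w\|\ge0,$$
where the last inequality uses (18). Now use the identity
$$(\xi\|y\|-\nu\|w\|)^2=(\xi^2-\nu^2)(\|y\|^2-\|w\|^2)+(\nu\|y\|-\xi\|w\|)^2 .$$
Since $\|y_0\|^2=x_0^TW_ox_0$ and $x_0$ is arbitrary, we obtain
$$W_o\succeq(\xi^2-\nu^2)Z=(1-2\zeta\nu-\eta\nu^2)Z.$$
By (15),
$$X_+-X_*\preceq Z-\eta W_o\preceq(\zeta^2+2\zeta\eta\nu+\eta^2\nu^2)Z,$$
which is (17).

**Step 4: iteration.** Let $\delta_i\ge0$ be the decrease of $\log\det X$ at step $i$. Since $X_j\succeq X_*$, we have $\sum_{i<j}\delta_i\le\mathcal V$. By (16) and (17),
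$$X_j-X_*\preceq\prod_{i<j}\big(\zeta+2\sqrt{n\delta_i}\big)^2\,(X_0-X_*).$$
The arithmetic–geometric mean inequality and $\sum_{i<j}\sqrt{\delta_i}\le\sqrt{j\mathcal V}$ give (3).

If $j\ge16n\mathcal V/(1-\zeta)^2$, the factor in (3) is at most $((1+\zeta)/2)^{2j}\le e^{-(1-\zeta)j}$. Taking the trace against $\Sigma$ gives the iteration bound. The stated bound on $\mathcal V$ follows from $\|X_0\|\le f_0/\sigma$. ∎

## 6. Proof of Theorem 3

**(a)** The set $\mathcal S$ does not depend on $Q$. Consider the smooth map
$$\mathcal F(K,Q)=\nabla_Kf(K;Q)$$
on $\mathcal S\times\{Q\succ0\}$. We show that its derivative is surjective everywhere.

Let $E$ be orthogonal to the range of the derivative at $(K,Q)$. Let $\dot Y$ be the derivative of $Y$ with respect to $K$ in the direction $E$. Variations of $K$ give $\nabla^2f(K)[E,\cdot]=0$. Variations of $Q$ give $\operatorname{tr}(\dot Y\dot Q)=0$ for every symmetric $\dot Q$, so $\dot Y=0$.

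Differentiating the Lyapunov equation for $Y$ now gives $BECY+(BECY)^T=0$. Hence the same matrix $Y$ solves that equation at $K+tE$ for all small $t$. On this segment,
$$f(K+tE)=\operatorname{tr}\Big(Y\big(Q+C^T(K+tE)^TR(K+tE)C\big)\Big).$$
Consequently
$$0=\nabla^2f(K)[E,E]=2\operatorname{tr}(RE\,CYC^TE^T).$$
Since $R\succ0$ and $CYC^T\succ0$, we get $E=0$. This proves surjectivity.

By the parametric transversality theorem, 0 is a regular value of $\mathcal F(\cdot,Q)$ for almost every $Q$. So the set of $Q$ for which $f$ has a degenerate stationary point has measure zero. This set is semialgebraic by the Tarski–Seidenberg theorem, because $\mathcal S$ is semialgebraic and $f$ is rational. A semialgebraic set of measure zero lies in the zero set of a nonzero polynomial $\mathcal P$.

**(b)** Let $h\ge f_0$. By (a), the compact set $\{f\le h\}$ contains finitely many stationary points. It contains at least one, the global minimizer. Let $\mathcal C$ be the set of their values.

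Near each of these points $\bar K$, nondegeneracy gives
$$|f(K)-f(\bar K)|=O(\|K-\bar K\|_F^2)=O(\|\nabla f(K)\|_F^2).$$
Away from them the gradient norm is bounded below. Hence, for some $\mu>0$,
$$\|\nabla f(K)\|_F^2\ge\mu\operatorname{dist}(f(K),\mathcal C)\qquad\text{whenever }f(K)\le h.$$
With $b=\alpha\gamma_-$, an admissible run satisfies
$$f_j-f_{j+1}\ge b\|\nabla f(K_j)\|_F^2\ge b\mu\operatorname{dist}(f_j,\mathcal C). \tag{19}$$

So $f_j$ decreases to some $\bar f\in\mathcal C$. For large $j$ we have $\operatorname{dist}(f_j,\mathcal C)=f_j-\bar f$, and (19) shows that $f_j-\bar f$ decays geometrically. Since
$$\|K_{j+1}-K_j\|_F^2\le(\gamma_+/\alpha)(f_j-\bar f),$$
the iterates converge linearly. Their limit is stationary by (19).

To count the indices with $\|\nabla f(K_j)\|_F>\varepsilon$, choose for each such $j$ a value $v\in\mathcal C$ nearest to $f_j$. Assign $j$ to an interval containing $f_j$ from the following list:

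- the interval $[v-\varepsilon^2,v+\varepsilon^2]$;
- for an integer $i\ge0$, one of the two intervals where $2^i\varepsilon^2\le|t-v|\le2^{i+1}\varepsilon^2$.

All values lie in $[0,h]$, so only $O(1+\log(1/\varepsilon))$ intervals are used. By (19), an index assigned to an interval of the first kind lowers the cost by at least $b\varepsilon^2$. An index assigned to one of the second kind lowers it by at least $b\mu2^i\varepsilon^2$. Since $f_j$ is monotone, each interval receives at most $1+\max\{2/b,\,1/(b\mu)\}$ indices. This proves (b).

**(c)** We use [12, Theorem 2]: if a $C^1$ self-map of a manifold has an everywhere invertible derivative, then the initial points whose orbits converge to unstable fixed points form a null set. Here a fixed point is unstable if the derivative there has an eigenvalue of modulus greater than 1.

The descent argument of [1, Theorem 4.2] uses only a Hessian bound on the sublevel set. It shows that $K\mapsto K-\gamma\nabla f(K)$ maps the open set $\{f<h\}$ into itself and generates admissible runs. The derivative $I-\gamma\nabla^2f$ is invertible because $\gamma L<1$.

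By (a), a stationary point that is not a strict local minimizer has a negative Hessian eigenvalue, so it is an unstable fixed point. By (b), every orbit converges. This proves (c).

**(d)** Take $\Sigma=I$, $R=1$ and
$$\dot x_0=u+x_1+\dots+x_d,\qquad\dot x_l=-l\,x_l\ \ (1\le l\le d),\qquad y=x_0 .$$
The gain is a scalar $k$, and $\mathcal S=(0,\infty)$. For $l\ge1$ the Lyapunov equation gives
$$Y_{ll}=\frac1{2l},\qquad Y_{0l}=Y_{l0}=\frac1{2l(k+l)},\qquad Y_{00}=\frac1{2k}\Big(1+\sum_{l=1}^d\frac1{l(k+l)}\Big),$$
and all other entries vanish. Thus
$$f(k)=(Q_{00}+k^2)Y_{00}+\sum_{l=1}^d\frac{Q_{0l}}{l(k+l)}+\sum_{l=1}^d\frac{Q_{ll}}{2l}.$$

This rational function equals $k/2+O(1)$ at infinity and has at most simple poles, located at $0,-1,\dots,-d$. The choice of $Q_{00}>0$ makes the residue at 0 any prescribed positive number. The choice of $Q_{0l}$ then makes the residue at $-l$ arbitrary. Setting the other off-diagonal entries to zero and taking the $Q_{ll}$ large ensures $Q\succ0$, and changes $f$ only by a constant.

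For even $d$, the fraction below has residue $1/(2\,d!)>0$ at 0 and equals $k/2+O(1)$ at infinity. Matching residues, we can therefore arrange that
$$f(k)=\text{const}+\frac{(k-1)^{d+2}}{2k\prod_{l=1}^d(k+l)} .$$
The global minimizer is $k=1$, and $f'(1+z)=(c+O(z))z^{d+1}$ with $c>0$.

Take a small constant step $\gamma$ and $k_0=1+z_0$ with $z_0>0$ small. The run is admissible, and $z_j=k_j-1$ satisfies
$$z_{j+1}=z_j\big(1-\gamma(c+O(z_j))z_j^d\big).$$
So $z_j$ decreases, and $z_{j+1}^{-d}-z_j^{-d}$ stays between two positive constants. Hence $z_j\asymp j^{-1/d}$ and $f'(k_j)\asymp j^{-1-1/d}$. ∎

**Remark.** The proofs of (a)–(c) apply unchanged when $K$ is restricted to a linear subspace that meets $\mathcal S$ and the gradient is projected onto that subspace. This covers decentralized control, another question raised in [1, Section 7].
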